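\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, algorithm, algorithmic}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\mad}{\operatorname{mad}}

\begin{document}

\centerline{\bf Deterministic Constant-Round Domination with Short Messages}
\centerline{\bf on Graphs of Bounded Expansion}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip.3in \centerline{\bf ABSTRACT}
\bigskip

\noindent
In 2021, Kublenz, Siebertz and Vigny proved that on every class of bounded expansion, a minimum dominating set can be approximated within a constant factor in a constant number of rounds of the LOCAL model. In 2026, Picavet lowered the factor to $d+1+\eps$, where $d$ bounds the maximum average degree. This is optimal up to $\eps$ when $d$ is an even integer. Both algorithms use messages of unbounded length.

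In the CONGEST model, where messages have $O(\log n)$ bits, deterministic constant-round algorithms are known for classes that exclude a minor. For classes of bounded expansion, the known deterministic algorithms need a number of rounds that grows with the order or the maximum degree of the graph. We remove this dependence. We give a deterministic CONGEST algorithm that achieves the factor $d+1+\eps$ in a constant number of rounds on every class of bounded expansion.

\section{Introduction}

\noindent{\bf Local Algorithms for Domination.} A vertex of a graph $G$ \emph{dominates} itself and its neighbors. A \emph{dominating set} is a set of vertices that together dominate all of $G$, and $\gamma(G)$ is the least size of such a set. In the LOCAL model of distributed computing, the $n$ vertices of $G$ are processors with distinct $O(\log n)$-bit identifiers. They exchange messages along the edges in synchronous rounds, and at the end each vertex declares whether it belongs to the output.

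Kuhn, Moscibroda and Wattenhofer~\cite{KMW16} proved that on general graphs, no constant number of rounds suffices to approximate $\gamma(G)$ within a constant factor. Dory, Ghaffari and Ilchi~\cite{DGI} proved the same for graphs of arboricity two. On the other hand, Lenzen, Pignolet and Wattenhofer~\cite{LPW} gave such an algorithm for planar graphs. In 2018, Czygrinow, Ha\'n\'ckowiak, Wawrzyniak and Witkowski~\cite{CHWW18} gave one for graphs excluding a fixed topological minor.

The most general results are phrased in terms of shallow minors. A \emph{depth-$r$ minor} of $G$ is a simple graph obtained from a subgraph of $G$ by contracting disjoint connected subgraphs of radius at most $r$. We write $\nabla_r(G)$ for the largest ratio of edges to vertices in a depth-$r$ minor of $G$. The \emph{maximum average degree} is $\mad(G)=2\nabla_0(G)$. A class has \emph{bounded expansion} if $\nabla_r$ is bounded on the class for each fixed $r$; see~\cite{NO}.

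In 2021, Kublenz, Siebertz and Vigny~\cite{KSV} obtained a constant factor in a constant number of rounds on every class of bounded expansion. Heydt, Kublenz, Ossona de Mendez, Siebertz and Vigny~\cite{HKOSV} did so assuming only a bound on $\nabla_1$. In 2026, Amiri and Siebertz~\cite{AS} reached the factor $d+1+\eps$ on proper minor-closed classes of maximum average degree at most $d$. Picavet~\cite{Pic} reached it on all classes with $\mad\le d$ and bounded $\nabla_1$. When $d$ is an even integer, no deterministic constant-round algorithm has a factor below $d+1$, even on powers of paths~\cite{AS,Pic}. For planar graphs the lower bound $7$ is due to Hilke, Lenzen and Suomela~\cite{HLS}.

\vskip12pt
\noindent{\bf Short Messages.} The algorithms for bounded expansion begin with each vertex learning the neighborhoods of its neighbors, which requires long messages. The CONGEST model is the LOCAL model with every message limited to $O(\log n)$ bits. A vertex may still send different messages to different neighbors.

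Less is known in this model. In 2015, Wawrzyniak~\cite{Waw} gave a constant-round constant-factor algorithm for planar graphs. In 2019, Czygrinow et al.~\cite{CHWW19} gave one for graphs of bounded genus. Amiri and Siebertz~\cite{AS} asked whether their planar factor $7+\eps$ is attainable with short messages. As reported by Senge~\cite{Sen}, this has since been achieved, without the $\eps$ and with an analogous bound for other minor-closed classes.

For bounded expansion, Amiri, Ossona de Mendez, Rabinovich and Siebertz~\cite{AORS} obtained a constant factor in $O(\log n)$ rounds in 2018. Dory et al.~\cite{DGI} obtained the factor $(2\alpha+1)(1+\eps)$ in $O(\eps^{-1}\log\Delta)$ rounds on graphs of arboricity $\alpha$ and maximum degree $\Delta$. To our knowledge it has remained open whether a deterministic CONGEST algorithm can achieve a constant factor in a constant number of rounds, even on graphs excluding a topological minor. Our first result shows that it can.

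\begin{theorem}\label{ConstantFactor}
For every $t$, there exist a constant $c$ and a deterministic CONGEST algorithm that, on every graph $G$ with $\nabla_5(G)\le t$, finds a dominating set of size at most $c\,\gamma(G)$ in at most $c$ rounds.
\end{theorem}

We then improve the factor to that of Picavet's LOCAL algorithm.

\begin{theorem}\label{Main}
For all $t,d,\eps>0$, there exists a deterministic CONGEST algorithm that, on every graph $G$ with $\nabla_5(G)\le t$ and $\mad(G)\le d$, finds a dominating set of size at most $(d+1+\eps)\gamma(G)$ in a number of rounds depending only on $t$, $d$ and $\eps$.
\end{theorem}

The vertices need not know the order or the maximum degree of $G$. By the lower bound above, the factor in Theorem~\ref{Main} is optimal up to $\eps$ for every even integer $d$, provided that $t$ is large enough in terms of $d$.

Graphs of bounded queue number, graphs of bounded stack number and $1$-planar graphs all have bounded expansion~\cite{NOW}. Their usual edge bounds give the following.

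\begin{corollary}
For all $k\ge1$ and $\eps>0$, there are deterministic constant-round CONGEST algorithms for minimum dominating set with factor $4k+1+\eps$ on graphs of queue number at most $k$, factor $2k+3+\eps$ on graphs of stack number at most $k$, and factor $9+\eps$ on $1$-planar graphs.
\end{corollary}

We note three limitations. We assume a bound on $\nabla_5$, while $\nabla_1$ suffices in the LOCAL model. Our algorithm does send different messages to different neighbors, so it is not a broadcast algorithm. Finally, our constants are very large and we have not tried to optimize them.

\section{Proof Overview and Algorithm}

In this section we describe the ideas of the proof, state the three theorems on which it rests, and assemble them into an algorithm.

\vskip.1in
\noindent{\bf Proof Overview.} The analysis fixes a minimum dominating set and enlarges it to a set $Z$ of size $O(\gamma(G))$ such that only boundedly many vertices of $Z$ can be reached from any other vertex by a short path avoiding $Z$. The algorithm does not know $Z$. However, a vertex that observes something impossible outside $Z$ can safely join the output.

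For instance, the neighborhood of a vertex $w\notin Z$ is dominated by a few other vertices. The difficulty is that $w$ cannot find them. Each neighbor of $w$ may have very many neighbors of its own, and it has room to tell $w$ only a few identifiers. Shortening the identifiers by a fixed hash function does not help, since an adversary chooses them.

Our first contribution (Theorem~\ref{Naming}) is a way to compute short \emph{names} from the structure of the graph. We refine a partition of the vertices, in the manner of color refinement, by repeatedly recording one rounded count at each vertex. After a constant number of steps, the vertices that share a name near any $w\notin Z$ fall into boundedly many stars. We keep a bounded sample of each star and discard the rest. This leaves $(\log n)^{O(1)}$ names, each used boundedly often near $w$. A second application leaves $(\log\log n)^{O(1)}$ names.

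Our second contribution (Theorem~\ref{FromNames}) is a way to use names that are not unique. There are now so few names that a vertex can send a complete description of its neighborhood in terms of names. From these descriptions, $w$ picks a few promising candidates and asks for their true identifiers. If one candidate turns out to stand for many different vertices, then $w$ has learned that it lies in $Z$. Otherwise it can proceed much as it would in the LOCAL model.

These two results yield Theorem~\ref{ConstantFactor}. Given a constant-factor solution, we then reduce the problem with arbitrarily small loss to an instance of bounded degree (Theorem~\ref{Reduction}). On such an instance the limit on message length is no obstacle, and we finish by rounding a linear program as in~\cite{HKOSV,Pic}.

\subsection{Closed Sets}

From now on, $t\ge1$ is an integer and $G$ is a graph with $n\ge4$ vertices and $\nabla_5(G)\le t$. We write $V=V(G)$ and $\gamma=\gamma(G)$, and $N[X]$ is the set of vertices dominated by $X$. Logarithms are in base two. We put
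$$p=4t+2\qquad\text{and}\qquad K=2t(10t+6).$$
A \emph{constant} depends only on $t$ and on the fixed parameters of the statement at hand. An algorithm is \emph{fast} if it is a deterministic CONGEST algorithm with a constant number of rounds. A set is \emph{given} or \emph{computed} if each vertex knows whether it is a member.

\begin{definition}
Let $Z\subseteq V$ and $v\in V\setminus Z$. Let $B_r(v)$ be the set of vertices at distance at most $r$ from $v$ in $G-Z$, and let $M(v)=Z\cap N[B_5(v)]$. We say $Z$ is \emph{closed} if $|M(v)|\le K$ for every $v\in V\setminus Z$.
\end{definition}

The following is the closure lemma of Drange et al.~\cite{Drange}. We include its short proof in Section~\ref{Sec:Tools}.

\begin{lemma}\label{Closure}
Every $Y\subseteq V$ is contained in a closed set of size at most $K|Y|$.
\end{lemma}

We fix a minimum dominating set $D$ and a closed set $Z\supseteq D$ with $|Z|\le K\gamma$. Unless we say otherwise, $B_r(v)$ and $M(v)$ refer to this $Z$. For $v\notin Z$ and $r\le5$, we have $N[B_r(v)]\subseteq B_{r+1}(v)\cup M(v)$. We will use this repeatedly without comment.

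\subsection{Two Theorems on Names}

\begin{definition}
A \emph{naming} of $R\subseteq V$ assigns to each vertex of $R$ a value, called its \emph{name}. It is \emph{$\mu$-local} if for every $v\notin Z$, no more than $\mu$ vertices of $R\cap B_3(v)$ have the same name.
\end{definition}

\begin{theorem}\label{Naming}
There exist constants $J$ and $\mu$ and a fast algorithm with the following property. Let $R\subseteq V$ be given, and suppose that no vertex dominates more than $\Delta\ge1$ vertices of $R$. Then, without knowing $\Delta$, the algorithm computes a set $R^*\subseteq R$ and a $\mu$-local naming of $R^*$ with names in $\{0,\ldots,\lfloor\log\Delta\rfloor\}^J$.

Moreover, there is a fast algorithm that, given afterwards any set $Y$ dominating $R^*$, computes a set of at most $K|Y|$ vertices dominating $R$.
\end{theorem}

We refer to the second algorithm as \emph{lifting} $Y$.

\begin{theorem}\label{FromNames}
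For all $J$ and $\mu$, there exist a constant $c_1$ and a deterministic constant-round algorithm with the following property. Given $R\subseteq V$ and a $\mu$-local naming of $R$ with names in $\{0,\ldots,q\}^J$, it computes a set of at most $c_1\gamma$ vertices dominating $R$. Its messages have $O(\log n+(q+2)^{pJ+1})$ bits, and it need not know $q$.
\end{theorem}

\subsection{A Reduction to Bounded Degree}

\begin{theorem}\label{Reduction}
For all $c,\eta>0$, there exist a constant $\Lambda$ and a fast algorithm with the following property. Given a dominating set $S$ with $|S|\le c\gamma$, it computes a set $R\subseteq V$ and a nonempty list $W(u)\subseteq N[u]$ for each $u\in R$ such that:
\begin{enumerate}
\item[(i)] every list has at most $\Lambda$ vertices, and every vertex lies in $W(u)$ for at most $\Lambda$ vertices $u$;
\item[(ii)] some set of at most $\gamma$ vertices meets every list;
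\item[(iii)] given afterwards any $Y\subseteq N[R]$ that dominates $R$, a fast algorithm computes a dominating set of $G$ of size at most $(1+\eta)|Y|+\eta\gamma$.
\end{enumerate}
\end{theorem}

\subsection{The Algorithm}

Let $J$ and $\mu$ be as in Theorem~\ref{Naming}. Given $d$ and $\eps$, choose $\eta>0$ such that $(1+\eta)^2(d+1)+\eta\le d+1+\eps$. A \emph{fractional transversal} of the lists $W(u)$ is a nonnegative vector $x$, supported on their union, with $\sum_{z\in W(u)}x_z\ge1$ for every $u$. Its \emph{weight} is $\sum_z x_z$.

\begin{algorithm}[ht]
\caption{Finding a dominating set of size at most $(d+1+\eps)\gamma$}
\label{Alg}
\begin{algorithmic}[1]
\STATE Apply Theorem~\ref{Naming} to $V$, obtaining a named set $R_1$.
\STATE Let $X$ be the set of vertices that dominate more than $\mu+K$ vertices of $R_1$ with the same name. Let $R_2=R_1\setminus N[X]$.
\STATE Apply Theorem~\ref{Naming} to $R_2$, obtaining a named set $R_3$.
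\STATE Apply Theorem~\ref{FromNames} to $R_3$, obtaining a set $Y_3$.
\STATE Lift $Y_3$ to a set $Y_2$ dominating $R_2$. Lift $Y_2\cup X$ to a set $S$ dominating $V$.
\STATE Apply Theorem~\ref{Reduction} to $S$, obtaining a set $R$ and lists $W(u)$.
\STATE Find a fractional transversal $x$ of the lists with weight at most $(1+\eta)\gamma$.
\STATE Let $L=\{z: x_z\ge\frac{1}{d+1}\}$ and $U=\{u\in R: W(u)\cap L=\emptyset\}$.
\STATE {\bf return} the dominating set that Theorem~\ref{Reduction}(iii) computes from $L\cup U$.
\end{algorithmic}
\end{algorithm}

\subsection{Outline of Paper}

In Section~\ref{Sec:Analysis}, we analyze Algorithm~\ref{Alg} and deduce Theorems~\ref{ConstantFactor} and~\ref{Main} from the three theorems above. Section~\ref{Sec:Tools} contains some counting facts and two subroutines. We then prove Theorem~\ref{Naming} in Section~\ref{Sec:Naming}, Theorem~\ref{FromNames} in Section~\ref{Sec:FromNames}, and Theorem~\ref{Reduction} in Section~\ref{Sec:Reduction}.

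\section{Algorithm Analysis}\label{Sec:Analysis}

We begin with the first five steps.

\begin{lemma}\label{FirstHalf}
Steps 1--5 of Algorithm~\ref{Alg} are fast, and $S$ is a dominating set of size at most $K^2(c_1+1)\gamma$.
\end{lemma}
\begin{proof}
Theorem~\ref{Naming} applies in Step 1 with $\Delta=n$, so $R_1$ has at most $(1+\log n)^J$ names. If $v\notin Z$, then $N[v]\subseteq B_1(v)\cup M(v)$, so $v$ dominates at most $\mu+K$ vertices of $R_1$ with any one name. Hence $X\subseteq Z$ and $|X|\le K\gamma$.

No vertex of $X$ dominates a vertex of $R_2$. Therefore Theorem~\ref{Naming} applies in Step 3 with $\Delta=(\mu+K)(1+\log n)^J$. The names of $R_3$ then lie in $\{0,\ldots,q\}^J$ for some $q=O(\log\log n)$. It follows that the messages in Step 4 have $O(\log n)$ bits.

Finally, $|Y_2|\le K|Y_3|\le Kc_1\gamma$. The set $Y_2\cup X$ dominates $R_1$, so it can be lifted, and $|S|\le K(Kc_1+K)\gamma$.
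\end{proof}

\begin{proof}[Proof of Theorem~\ref{ConstantFactor}]
Output $S$ and apply Lemma~\ref{FirstHalf}.
\end{proof}

For Step 7 we need a special case of the covering algorithm of Kuhn, Moscibroda and Wattenhofer. Given lists $W(u)\subseteq N[u]$, let $H$ be the subgraph of $G$ whose edges are the pairs $uz$ with $z\in W(u)\setminus\{u\}$.

\begin{theorem}[\cite{KMW06}]\label{LP}
For all $\Lambda$ and $\eta>0$, there exist $T$ and a deterministic $T$-round LOCAL algorithm on $H$ that, for all nonempty lists satisfying Theorem~\ref{Reduction}(i), finds a fractional transversal whose weight is at most $1+\eta$ times the minimum.
\end{theorem}

Step 8 is the threshold rounding of Bansal and Umboh~\cite{BU} and Dvo\v{r}\'ak~\cite{Dvo}. We repeat the argument, since we apply it to lists.

\begin{lemma}\label{Rounding}
If $\mad(G)\le d$, then $|L\cup U|\le(d+1)\sum_z x_z$.
\end{lemma}
\begin{proof}
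Every subgraph of $G$ has at most $d/2$ times as many edges as vertices. By the max-flow min-cut theorem, there are numbers $\omega(u,z)\ge0$, for adjacent $u$ and $z$, such that $\omega(u,z)+\omega(z,u)=1$ and $\sum_z\omega(u,z)\le d/2$ for every $u$.

Let $\theta=\frac1{d+1}$ and $u\in U$. Every $z\in W(u)$ has $x_z<\theta$, and so
$$1\le\sum_{z\in W(u)}x_z\le\theta+\frac{\theta d}{2}+\sum_{z\in W(u)\setminus\{u\}}x_z\,\omega(z,u).$$
Thus the last sum is at least $\theta d/2$. Adding over all $u\in U$ gives $|U|\theta d/2\le\frac d2\sum_{z\notin L}x_z$. Hence $|U|\le(d+1)\sum_{z\notin L}x_z$. Since also $|L|\le(d+1)\sum_{z\in L}x_z$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Steps 1--6 are fast by Lemma~\ref{FirstHalf} and Theorem~\ref{Reduction}. The graph $H$ has maximum degree at most $2\Lambda$. A ball of constant radius in $H$, together with its lists, is therefore described by a constant number of identifiers. So the algorithm of Theorem~\ref{LP} can be simulated by a fast algorithm. By Theorem~\ref{Reduction}(ii), its output has weight at most $(1+\eta)\gamma$.

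The set $L\cup U$ is contained in $N[R]$ and dominates $R$. By Lemma~\ref{Rounding} and Theorem~\ref{Reduction}(iii), Step 9 returns a dominating set of size at most $\big((1+\eta)^2(d+1)+\eta\big)\gamma\le(d+1+\eps)\gamma$.
\end{proof}

\section{Tools for Sparse Graphs}\label{Sec:Tools}

\subsection{Counting}

\begin{proof}[Proof of Lemma~\ref{Closure}]
We build a family of disjoint sets, starting with the singletons of $Y$. Let $Z'$ denote the union of the current family. Suppose that some $v\notin Z'$ is joined to $2t+1$ different members of the family by paths of length at most six that meet $Z'$ only in their last vertices. Delete the last vertices of these paths and add the union of what remains to the family. The new member has at most $10t+6$ vertices, induces a connected graph of radius at most five, and is adjacent to $2t+1$ earlier members.

After $m$ additions, contracting the members gives a depth-$5$ minor with $|Y|+m$ vertices and at least $(2t+1)m$ edges. So $(2t+1)m\le t(|Y|+m)$, and $m\le|Y|$. Thus the process stops with $|Z'|\le(10t+7)|Y|\le K|Y|$. At that point, for each $v\notin Z'$, the set $M(v)$ defined from $Z'$ meets at most $2t$ members. Hence it has at most $K$ vertices.
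\end{proof}

\begin{proposition}\label{Counting}
Let $U\subseteq V$.
\begin{enumerate}
\item[(a)] At most $p\binom{|U|}{p}$ vertices dominate $p$ or more vertices of $U$.
\item[(b)] If $a>0$ and $|U|\ge2a(2t+1)$, then at most $4ta$ vertices dominate $|U|/a$ or more vertices of $U$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $X,Y\subseteq V$, the number of pairs $(x,y)\in X\times Y$ such that $x$ dominates $y$ is at most $|X|+2t(|X|+|Y|)$. Indeed, at most $|X|$ pairs have $x=y$, and each edge of $G[X\cup Y]$ gives at most two pairs.

Since $p^2>p+4tp$, fewer than $p$ vertices dominate all of any given $p$ vertices. This proves (a). If $h$ vertices are as in (b), then $h|U|/a\le h(2t+1)+2t|U|$. As $2t+1\le|U|/(2a)$, we get $h\le4ta$.
\end{proof}

\subsection{Sampling Clusters}

A \emph{clustering} of $R\subseteq V$ is a partition of $R$ into \emph{clusters}, each with a \emph{center} that dominates all of its members. Each member knows its center and an $O(\log n)$-bit label that identifies its cluster. A center need not belong to its cluster, and one vertex may be the center of many clusters.

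The next lemma is a distributed form of the progressive construction of domination cores by Fabia\'nski, Pilipczuk, Siebertz and Toru\'nczyk~\cite{FPST}.

\begin{lemma}\label{Sampling}
For every integer $k\ge1$, there exist a constant $m_k$ and a fast algorithm that, given a clustering, chooses at most $m_k$ members of each cluster with the following property. Every set of at most $k$ vertices that dominates the chosen members of a cluster dominates the whole cluster.
\end{lemma}
\begin{proof}
Fix a cluster and let $P_0=\emptyset$. Given $P_i$, let $I_i$ be the set of vertices that dominate at least $p$ vertices of $P_i$. For $i=0,\ldots,k$, group the members $u$ of the cluster according to $N[u]\cap I_i$. Form $P_{i+1}$ by adding to $P_i$ any $kp$ members of each group, or the entire group if it is smaller. The chosen members are those of $P_{k+1}$. By Proposition~\ref{Counting}(a) and induction, all the sets $P_i$ and $I_i$ have size bounded by a constant.

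Suppose that $|Y|\le k$ and that $Y$ dominates $P_{k+1}$ but not some member $u$. Then $u\notin P_{k+1}$, so for each $i$ the set $P_{i+1}$ contains $kp$ members of the group of $u$. Some $y_i\in Y$ dominates $p$ of them, and hence $y_i\in I_{i+1}$. If $y_i$ were in $I_i$, it would dominate the whole group, including $u$. So $y_i\in I_{i+1}\setminus I_i$. As $I_0\subseteq I_1\subseteq\cdots$, the vertices $y_0,\ldots,y_k$ are distinct, a contradiction.

All clusters are processed at once, as follows. Each member sends its neighbors its cluster label and whether it is in $P_i$. Each vertex $z$ then tells each neighbor $u$ whether $z$ belongs to the set $I_i$ of the cluster of $u$. Next, $u$ sends the bounded set $N[u]\cap I_i$ to its center. The center forms the groups and tells each member whether it is in $P_{i+1}$. Every message has $O(\log n)$ bits.
\end{proof}

\begin{lemma}\label{Lifting}
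Apply Lemma~\ref{Sampling} with $k=K$, and let $Y$ dominate all chosen members. Add to $Y$ the center of every cluster that $Y$ does not dominate. The resulting set has at most $K|Y|$ vertices.
\end{lemma}
\begin{proof}
Let $Z'\supseteq Y$ be a closed set with $|Z'|\le K|Y|$. In this proof, $M(\cdot)$ refers to $Z'$. It suffices to show that $Y$ dominates every cluster whose center $s$ is not in $Z'$.

We pick at most one vertex of $Y$ for each $z\in M(s)$. If $z\in Y$, pick $z$. Otherwise, if $z$ is a chosen member of the cluster, pick a vertex of $Y$ that dominates $z$. A chosen member in $Z'$ lies in $M(s)$, so a picked vertex dominates it. A chosen member outside $Z'$ lies in $B_1(s)$, so the vertices of $Y$ that dominate it lie in $M(s)$ and are picked. Thus at most $K$ vertices of $Y$ dominate all chosen members of the cluster, and hence the whole cluster.
\end{proof}

\subsection{Shrinking Lists}

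We will meet short lists that are known to contain a useful vertex, along with useless ones that vary from list to list. The next lemma removes most of this variation. Picavet~\cite{Pic} uses sunflowers for a similar purpose in the LOCAL model, building on the pseudo-covers of~\cite{CHWW18,HKOSV}.

\begin{lemma}\label{Shrinking}
For all integers $k,\ell\ge1$, there exist a constant $f$ and a fast algorithm with the following property. Let $R\subseteq V$ be partitioned into classes with $O(\log n)$-bit labels. Suppose that each $u\in R$ knows its label and a nonempty list $A(u)\subseteq N[u]$ of size at most $\ell$. Then each $u\in R$ computes a nonempty set $C(u)\subseteq A(u)$ such that the following hold for every class $F$.
\begin{enumerate}
\item[(a)] Every vertex lies in at most $f$ distinct sets $C(u)$ with $u\in F$.
\item[(b)] Let $u\in F$ and $x\in C(u)$. If a set $Q$ of at most $k$ vertices meets every list $A(u')$ with $u'\in F$ and $x\in A(u')$, then $Q$ meets $C(u)$.
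\end{enumerate}
\end{lemma}
\begin{proof}
Fix a class $F$ and consider only the lists of its members. Call a nonempty set $C$ \emph{forced} if no set of at most $k$ vertices, disjoint from $C$, meets all lists that contain $C$. Every list is forced, and every forced set is contained in a list. For a vertex $x$, let $\mathcal F(x)$ be the family of sets that are minimal among the forced sets containing $x$.

We claim that $|\mathcal F(x)|\le f:=\ell\cdot\ell!\,k^\ell$. Suppose not. By the sunflower lemma of Erd\H{o}s and Rado~\cite{ER}, there are distinct $C_0,\ldots,C_k\in\mathcal F(x)$ of equal size whose pairwise intersections all equal one set $C$. Note that $x\in C$. By the minimality of $C_0$, the set $C$ is not forced. So some $Q$ with $|Q|\le k$ and $Q\cap C=\emptyset$ meets all lists containing $C$. The sets $C_i\setminus C$ are pairwise disjoint, so $Q$ is disjoint from some $C_i$. But then $C_i$ is not forced, a contradiction.

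Each $u\in R$ sends its label and list to its neighbors. A vertex $x$ now knows every list that contains $x$, so it can compute $\mathcal F(x)$ for each class. It sends each neighbor the family for that neighbor's class. Each $u$ considers those sets in $\bigcup_{x\in A(u)}\mathcal F(x)$ that are contained in $A(u)$, and lets $C(u)$ be a minimal one. Such a set exists because $A(u)$ is forced.

Every forced set $C'$ contains a member of $\mathcal F(x)$ for each $x\in C'$. Hence no proper subset of $C(u)$ is forced, and so $C(u)\in\mathcal F(x)$ for every $x\in C(u)$. This gives (a). In (b), the set $Q$ meets all lists containing $C(u)$. Since $C(u)$ is forced, $Q$ meets $C(u)$.
\end{proof}

\section{Computing Names}\label{Sec:Naming}

In this section we prove Theorem~\ref{Naming}. We set
$$J=K+1,\qquad h=4K(2t+1),\qquad K'=K\big(1+J(Kh+8tK)\big).$$

\subsection{The Refinement}

Each $u\in R$ builds a sequence of $J$ integers, one at a time. Let $\nu_j(u)$ be the sequence of its first $j$ entries, so that $\nu_0(u)$ is empty. For $j=0,\ldots,J-1$, we do the following.
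\begin{enumerate}
\item Each $u\in R$ sends $\nu_j(u)$ to its neighbors.
\item Each $w\in N[u]$ reports to $u$ the number of vertices $u'\in N[w]\cap R$ with $\nu_j(u')=\nu_j(u)$.
\item Let $n_j(u)$ be the largest number reported to $u$, and let $w_j(u)$ be a vertex that reported it. The vertex $u$ appends $\lfloor\log n_j(u)\rfloor$ to its sequence.
\end{enumerate}
The \emph{name} of $u$ is $\nu_J(u)$. Since $1\le n_j(u)\le\Delta$, it lies in $\{0,\ldots,\lfloor\log\Delta\rfloor\}^J$. The \emph{list} of $u$ is
$$A(u)=\{u,w_0(u),\ldots,w_{J-1}(u)\}.$$

Next we apply Lemma~\ref{Shrinking} with $k=K'$ and $\ell=J+1$, where the classes are given by the names. This yields sets $C(u)$ and a constant $f$. We put two vertices of $R$ in the same cluster if they have the same name and the same set $C(\cdot)$. The center of the cluster is the vertex of that set with the smallest identifier. Finally, we apply Lemma~\ref{Sampling} with $k=K$ and let $R^*$ be the set of chosen members. All of these steps are fast.

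\subsection{Special Vertices}

Fix a name $\kappa$, and let $\kappa_j$ be the sequence of its first $j$ entries. For $z\in Z$ and $0\le j\le J$, let
$$U_j(z)=\{u\in N[z]\cap R:\nu_j(u)=\kappa_j\}.$$
Note that $U_0(z)\supseteq U_1(z)\supseteq\cdots\supseteq U_J(z)$. The following definitions depend on $\kappa$ and are used only in the analysis.

\begin{definition}
A vertex $y\notin Z$ is \emph{attached} to $z\in Z$ if $z\in N[B_1(y)]$ and, for some $j<J$, either
\begin{enumerate}
\item[(A1)] $y\in U_j(z)$ and $|U_j(z)|\le Kh$, or
\item[(A2)] $|U_j(z)|\ge h$ and $y$ dominates at least $|U_j(z)|/(2K)$ vertices of $U_j(z)$.
\end{enumerate}
A vertex is \emph{special} if it lies in $Z$ or is attached to a vertex of $Z$.
\end{definition}

We first show that special vertices are rare near every vertex outside $Z$.

\begin{lemma}\label{FewSpecial}
For every $v\notin Z$, at most $K'$ vertices of $N[B_3(v)]$ are special.
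\end{lemma}
\begin{proof}
Let $y\in N[B_3(v)]$ be special. If $y\in Z$, then $y\in M(v)$. Otherwise $y\in B_4(v)$, and $y$ is attached to some $z\in N[B_1(y)]\subseteq N[B_5(v)]$. So $z\in M(v)$.

For each $z$ and $j$, at most $Kh$ vertices satisfy (A1). By Proposition~\ref{Counting}(b) with $a=2K$, at most $8tK$ vertices satisfy (A2). Since $|M(v)|\le K$, the total is at most $K+KJ(Kh+8tK)=K'$.
\end{proof}

The next lemma is the reason for the refinement. In each step, either $u$ lists a special vertex, or some nearby vertex of $Z$ loses all of its neighbors that agree with $u$ so far.

\begin{lemma}\label{ListSpecial}
If $u\in R$ has name $\kappa$, then $A(u)$ contains a special vertex.
\end{lemma}
\begin{proof}
We may assume that $A(u)\cap Z=\emptyset$. In particular, $u\notin Z$.

Fix $j<J$ and let $w=w_j(u)$. There are $n_j(u)$ vertices $u'\in N[w]\cap R$ with $\nu_j(u')=\kappa_j$. Each of them lies in $U_j(z)$ for some $z\in Z\cap N[B_1(w)]$. Indeed, we take $z=u'$ if $u'\in Z$, and otherwise we take a vertex of $D$ that dominates $u'$. Since $w\in B_1(u)$, all these vertices $z$ lie in $M(u)$. Hence there exists $z_j\in M(u)\cap N[B_1(w)]$ such that
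\begin{equation}\label{Share}
|N[w]\cap U_j(z_j)|\ge n_j(u)/K.
\end{equation}

Suppose that $|U_j(z_j)|\ge2n_j(u)$. The vertex $z_j$ reports the number $|U_j(z_j)|$ to every $u'\in U_j(z_j)$. So $n_j(u')\ge2n_j(u)$, and $u'$ appends a larger entry than $u$ does. Thus $U_{j+1}(z_j)=\emptyset$. By~\eqref{Share}, $z_j$ cannot then equal $z_i$ for any $i>j$. Since $|M(u)|\le K<J$, this case does not occur for every $j$.

So we may fix $j$ with $|U_j(z_j)|<2n_j(u)$. By~\eqref{Share}, $w_j(u)$ dominates at least $|U_j(z_j)|/(2K)$ vertices of $U_j(z_j)$. If $|U_j(z_j)|\ge h$, then $w_j(u)$ is attached to $z_j$ by (A2). Otherwise,~\eqref{Share} gives $n_j(u)<Kh$. Let $z\in D$ dominate $u$. Then $u\in U_j(z)$ and $|U_j(z)|\le n_j(u)<Kh$, so $u$ is attached to $z$ by (A1).
\end{proof}

\begin{corollary}\label{CoreSpecial}
If $u\in R$ has name $\kappa$, then $C(u)$ contains a special vertex.
\end{corollary}
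\begin{proof}
Let $x\in C(u)$. We may assume that $x\notin Z$. Let $Q$ be the set of special vertices in $N[B_3(x)]$, so that $|Q|\le K'$ by Lemma~\ref{FewSpecial}.

Consider any $u'\in R$ with name $\kappa$ and $x\in A(u')$. Then $u'\in N[x]$. If $u'\in Z$, then $u'\in A(u')\cap Q$. Otherwise $u'\in B_1(x)$, and $A(u')$ meets $Q$ by Lemma~\ref{ListSpecial}. Hence $Q$ meets $C(u)$ by Lemma~\ref{Shrinking}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Naming}]
Let $v\notin Z$ and let $\kappa$ be a name. For each $u\in R\cap B_3(v)$ with name $\kappa$, the set $C(u)\subseteq N[u]$ contains a special vertex of $N[B_3(v)]$, by Corollary~\ref{CoreSpecial}. By Lemmas~\ref{FewSpecial} and~\ref{Shrinking}(a), there are at most $K'f$ distinct such sets. So these vertices $u$ lie in at most $K'f$ clusters, and at most $\mu:=K'fm_K$ of them belong to $R^*$. Thus the naming of $R^*$ is $\mu$-local.

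To lift a set $Y$, each vertex of $R$ that $Y$ does not dominate asks its center to join. By Lemma~\ref{Lifting}, the result has at most $K|Y|$ vertices.
\end{proof}

\section{Domination from Names}\label{Sec:FromNames}

In this section we prove Theorem~\ref{FromNames}. We first give colors to the vertices that could dominate much of $R$. We then use these colors to find, for all but $O(\gamma)$ vertices of $R$, a short list that meets $Z$.

\subsection{Colors}

Call a vertex \emph{big} if it dominates at least $p$ vertices of $R$. Its \emph{witnesses} are the $p$ of these with the smallest identifiers, and its \emph{color} is the sequence of their names. There are at most $(q+1)^{pJ}$ colors. Let $\lambda=K+p\binom{p\mu+K}{p}$.

\begin{lemma}\label{FewPerColor}
For every $v\notin Z$, at most $\lambda$ big vertices of $B_2(v)\cup M(v)$ have the same color.
\end{lemma}
\begin{proof}
Fix a color. Let $U$ consist of $M(v)$ and the vertices of $R\cap B_3(v)$ whose name occurs in this color. Since the naming is $\mu$-local, $|U|\le p\mu+K$. A big vertex of this color in $B_2(v)$ has all its witnesses in $U$. The lemma now follows from Proposition~\ref{Counting}(a) and the bound $|M(v)|\le K$.
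\end{proof}

Every big vertex sends its color to its neighbors. A vertex $u\in R$ \emph{joins the output} if $N[u]$ contains more than $\lambda$ big vertices of one color. By Lemma~\ref{FewPerColor}, only vertices of $Z$ do so. Let $R'$ be the set of remaining vertices of $R$. Bigness and colors are not recomputed.

Each $u\in R'$ now sends its neighbors the set of colors of the big vertices in $N[u]$. This takes $O((q+2)^{pJ+1})$ bits. Every other message in this section consists of a constant number of identifiers and colors.

\subsection{Offers}

Every vertex $w$ of $G$ runs the following procedure on the set $T=N[w]\cap R'$. It starts with the empty set of colors $\Gamma_0$. For $i=0,\ldots,p$, it does the following.
\begin{enumerate}
\item It sends $\Gamma_i$ to each $u\in T$. The vertex $u$ replies with the set $\tau_i(u)$ of big vertices in $N[u]$ whose color is in $\Gamma_i$. Let $I_i=\bigcup_{u\in T}\tau_i(u)$, and note that $\tau_i(u)=N[u]\cap I_i$.
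\item If $|I_i|>(K+1)\lambda|\Gamma_i|$, then $w$ joins the output and stops. If $i=p$, it also stops.
\item It groups the vertices $u\in T$ according to $\tau_i(u)$. A group is \emph{easy} if there are at most $K$ colors, none of them in $\Gamma_i$, such that all but at most $Kp$ members of the group are dominated by a big vertex with one of these colors. Otherwise the group is \emph{hard}.
\item It forms $\Gamma_{i+1}$ by adding to $\Gamma_i$ one such set of colors for each easy group. To each member $u$ of a hard group, it \emph{offers} the list $\{u,w\}\cup\tau_i(u)$.
\end{enumerate}

The test in Step 3 uses only the sets of colors that $w$ has already received. As long as $w$ has not stopped, we have $|I_i|\le(K+1)\lambda|\Gamma_i|$ and $|\Gamma_{i+1}|\le|\Gamma_i|+K2^{|I_i|}$. Also $|\tau_i(u)|\le\lambda|\Gamma_i|$, because $u\in R'$. So all requests, replies and offers have size bounded by a constant. Each $u$ answers each neighbor on their common edge, so the procedures of different vertices do not interfere.

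\begin{lemma}\label{Sound}
If $w$ joins the output in Step 2, then $w\in Z$. Every offered list meets $Z$.
\end{lemma}
\begin{proof}
Both statements are clear when $w\in Z$, so let $w\notin Z$.

Fix a color in $\Gamma_i$. The replies of the vertices in $T\setminus Z$ lie in $B_2(w)\cup M(w)$. By Lemma~\ref{FewPerColor}, together they contain at most $\lambda$ vertices of this color. The set $T\cap Z\subseteq M(w)$ has at most $K$ vertices, and each of them reports at most $\lambda$ vertices of this color. Hence $|I_i|\le(K+1)\lambda|\Gamma_i|$, and $w$ does not join the output in Step 2.

Now let $P$ be a group whose common set $\tau_i(\cdot)$ is disjoint from $Z$. It suffices to show that $P$ is easy. Each $u\in P$ is dominated by a vertex of $M(w)$, namely by $u$ itself if $u\in Z$ and by a vertex of $D$ otherwise. The vertices of $M(w)$ that are not big dominate at most $Kp$ members of $P$ in total. If a big vertex $z\in M(w)$ dominates some $u\in P$, then its color is not in $\Gamma_i$, since otherwise $z\in\tau_i(u)\cap Z$. These vertices $z$ have at most $K$ colors, and so $P$ is easy.
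\end{proof}

\begin{lemma}\label{Complete}
There is a constant $c_2$ such that every vertex $w$ either joins the output or makes an offer to all but at most $c_2$ vertices of $T$.
\end{lemma}
\begin{proof}
Suppose that $w$ does not join the output, and that $u\in T$ receives no offer from $w$. Then the group of $u$ is easy in each iteration $i<p$.

Call $u$ \emph{exceptional} if, in some iteration, it is one of the at most $Kp$ members of its group that are not dominated by a big vertex of a chosen color. The number of exceptional vertices is at most $Kp\sum_{i<p}2^{|I_i|}$. If $u$ is not exceptional, then $\tau_i(u)\subsetneq\tau_{i+1}(u)$ for each $i<p$. So $u$ dominates at least $p$ vertices of $I_p$. By Proposition~\ref{Counting}(a), there are at most $p\binom{|I_p|}{p}$ such vertices. Both counts are bounded by constants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{FromNames}]
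Run the steps above. The vertices that have joined the output so far lie in $Z$, so there are at most $K\gamma$ of them.

Next, every vertex of $R'$ that is still undominated and has received no offer joins the output. Such a vertex is dominated by a vertex of $D$ that had not joined the output. By Lemma~\ref{Complete}, this step adds at most $c_2\gamma$ vertices.

Let $F$ be the set of vertices of $R'$ that received an offer. Each $u\in F$ chooses one of its offers as its list $A(u)$. We have $u\in A(u)\subseteq N[u]$, the size of $A(u)$ is at most a constant $\ell$, and $A(u)$ meets $Z$ by Lemma~\ref{Sound}. Apply Lemma~\ref{Shrinking} to the single class $F$ with $k=K$, and let all vertices of all the sets $C(u)$ join the output. The output now dominates $R$.

We claim that every set $C(u)$ meets $Z$. Let $x\in C(u)$, and assume that $x\notin Z$. Let $u'\in F$ satisfy $x\in A(u')$. If $u'\in Z$, then $u'\in A(u')\cap M(x)$. Otherwise $u'\in B_1(x)$, and the nonempty set $A(u')\cap Z$ is contained in $M(x)$. So $M(x)$ meets $C(u)$ by Lemma~\ref{Shrinking}(b), which proves the claim.

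By Lemma~\ref{Shrinking}(a), there are therefore at most $f|Z|$ distinct sets $C(u)$. Altogether the output has at most $(K+c_2+\ell fK)\gamma$ vertices.
\end{proof}

\section{Reducing the Degree}\label{Sec:Reduction}

In this section we prove Theorem~\ref{Reduction}. We contract stars around an approximate solution, as Czygrinow, Ha\'n\'ckowiak and Wawrzyniak~\cite{CHW} do. We then keep one vertex for each neighborhood and pay for the vertices of large degree, as Heydt et al.~\cite{HKOSV} and Picavet~\cite{Pic} do. Lemma~\ref{Sampling} lets us connect these two steps using short messages.

Each vertex outside $S$ selects a neighbor in $S$. This partitions $V$ into stars $V_s$ with centers $s\in S$. For an integer $a\ge8t$, call a vertex $v$ \emph{wide} if $N[v]$ meets more than $a$ of these stars.

\begin{lemma}\label{Wide}
At most $10t|S|/a$ vertices are wide.
\end{lemma}
\begin{proof}
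Contracting the stars gives a depth-$1$ minor with $|S|$ vertices, in which the star of each wide center has degree at least $a$. Hence at most $2t|S|/a$ vertices of $S$ are wide.

Let $X_0$ be the set of wide vertices outside $S$. Form $X'\subseteq X_0$ by including each vertex independently with probability $1/2$, and contract each star $V_s\setminus X'$. Each $v\in X_0$ has neighbors in at least $a$ stars, and we fix one neighbor in each. With probability at least $1/4$, the vertex $v$ is in $X'$ and a given fixed neighbor is not. So the resulting depth-$1$ minor has at least $a|X_0|/4$ edges in expectation. It always has at most $t(|S|+|X_0|)$ edges. Since $a\ge8t$, it follows that $|X_0|\le8t|S|/a$.
\end{proof}

The \emph{trace} of a vertex $z$ on a set $R_0$ is $N[z]\cap R_0$. The following count is standard; see Gajarsk\'y et al.~\cite{Gaj}.

\begin{lemma}\label{Traces}
There are at most $(1+t+4^t)|R_0|$ distinct nonempty traces on any set $R_0\subseteq V$.
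\end{lemma}
\begin{proof}
The vertices of $R_0$ have at most $|R_0|$ traces. Choose one vertex outside $R_0$ for each remaining nonempty trace. Start with the edgeless graph $H_0$ on $R_0$, and process the chosen vertices in turn. Whenever the current trace contains two vertices that are not adjacent in $H_0$, add an edge between one such pair.

The final graph $H_0$ is a depth-$1$ minor of $G$, so at most $t|R_0|$ traces add an edge. Each of the others is a clique of $H_0$. Every subgraph of $H_0$ is also a depth-$1$ minor of $G$, so $H_0$ is $2t$-degenerate. It therefore has at most $2^{2t}|R_0|$ nonempty cliques.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Reduction}]
Let $\delta=\min\{1,\eta/3\}$, and choose an integer $a\ge\max\{8t,10tc/\delta\}$. Let $X$ be the set of wide vertices. It is computed in two rounds, and $|X|\le\delta\gamma$ by Lemma~\ref{Wide}.

Regard the nonempty sets $V_s\setminus N[X]$ as clusters with centers $s$. Apply Lemma~\ref{Sampling} with $k=\lceil a/\delta\rceil$, and let $R_0$ be the set of chosen members. Then $|R_0|\le m_kc\gamma$. A wide vertex dominates no member of any cluster, and any other vertex dominates members of at most $a$ clusters. Hence every trace on $R_0$ has at most $am_k$ vertices, and every vertex can send its trace to its neighbors. Each $u\in R_0$ then knows all vertices whose trace contains $u$, together with their traces.

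Let $P$ be the set of vertices of $R_0$ that lie in more than $b$ distinct traces, where $b$ is a constant. By Lemma~\ref{Traces},
$$b|P|\le am_k(1+t+4^t)|R_0|.$$
So we may choose $b$ such that $|P|\le\delta\gamma$. Let $R=R_0\setminus P$. The \emph{representative} of a nonempty trace is the vertex with the smallest identifier that has this trace. For $u\in R$, let $W(u)$ be the set of representatives of the traces containing $u$. This is a nonempty subset of $N[u]$.

Statement (i) holds with $\Lambda=\max\{b,am_k\}$. For (ii), take the representatives of the nonempty traces of the vertices of $D$.

For (iii), let $Y\subseteq N[R]$ dominate $R$, and let $Y'=Y\cup P$. Then $Y'$ dominates $R_0$. Since $R_0\cap N[X]=\emptyset$, no vertex of $Y'$ is wide. If $Y'$ does not dominate some cluster, then by Lemma~\ref{Sampling} more than $k$ vertices of $Y'$ dominate members of that cluster. Hence there are at most $a|Y'|/k\le\delta|Y'|$ such clusters. We output their centers together with $X\cup Y'$. This set is computed in a constant number of rounds and dominates $G$. Its size is at most
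$$\delta\gamma+(1+\delta)(|Y|+\delta\gamma)\le(1+\eta)|Y|+\eta\gamma.\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{AORS} S.~Akhoondian Amiri, P.~Ossona de Mendez, R.~Rabinovich and S.~Siebertz, Distributed domination on graph classes of bounded expansion, SPAA 2018; arXiv:1702.02848.

\bibitem{AS} S.~Amiri and S.~Siebertz, Almost optimal constant-round approximation of dominating set in graph classes with excluded minors, arXiv:2610.09618.

\bibitem{BU} N.~Bansal and S.~W.~Umboh, Tight approximation bounds for dominating set on graphs of bounded arboricity, \emph{Inform. Process. Lett.} 122 (2017).

\bibitem{CHW} A.~Czygrinow, M.~Ha\'n\'ckowiak and W.~Wawrzyniak, Fast distributed approximations in planar graphs, DISC 2008.

\bibitem{CHWW18} A.~Czygrinow, M.~Ha\'n\'ckowiak, W.~Wawrzyniak and M.~Witkowski, Distributed approximation algorithms for the minimum dominating set in $K_h$-minor-free graphs, ISAAC 2018.

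\bibitem{CHWW19} A.~Czygrinow, M.~Ha\'n\'ckowiak, W.~Wawrzyniak and M.~Witkowski, Distributed CONGEST$_{BC}$ constant approximation of MDS in bounded genus graphs, \emph{Theoret. Comput. Sci.} 757 (2019).

\bibitem{DGI} M.~Dory, M.~Ghaffari and S.~Ilchi, Near-optimal distributed dominating set in bounded arboricity graphs, PODC 2022.

\bibitem{Drange} P.~G.~Drange et al., Kernelization and sparseness: the case of dominating set, STACS 2016.

\bibitem{Dvo} Z.~Dvo\v{r}\'ak, On distance $r$-dominating and $2r$-independent sets in sparse graphs, \emph{J. Graph Theory} 91 (2019).

\bibitem{ER} P.~Erd\H{o}s and R.~Rado, Intersection theorems for systems of sets, \emph{J. London Math. Soc.} 35 (1960).

\bibitem{FPST} G.~Fabia\'nski, M.~Pilipczuk, S.~Siebertz and S.~Toru\'nczyk, Progressive algorithms for domination and independence, STACS 2019.

\bibitem{Gaj} J.~Gajarsk\'y et al., Kernelization using structural parameters on sparse graph classes, \emph{J. Comput. System Sci.} 84 (2017).

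\bibitem{HKOSV} O.~Heydt, S.~Kublenz, P.~Ossona de Mendez, S.~Siebertz and A.~Vigny, Distributed domination on sparse graph classes, \emph{European J. Combin.} (2025); arXiv:2207.02669.

\bibitem{HLS} M.~Hilke, C.~Lenzen and J.~Suomela, Brief announcement: local approximability of minimum dominating set on planar graphs, PODC 2014.

\bibitem{KSV} S.~Kublenz, S.~Siebertz and A.~Vigny, Constant round distributed domination on graph classes with bounded expansion, SIROCCO 2021; arXiv:2012.02701.

\bibitem{KMW06} F.~Kuhn, T.~Moscibroda and R.~Wattenhofer, The price of being near-sighted, SODA 2006.

\bibitem{KMW16} F.~Kuhn, T.~Moscibroda and R.~Wattenhofer, Local computation: lower and upper bounds, \emph{J. ACM} 63 (2016).

\bibitem{LPW} C.~Lenzen, Y.-A.~Pignolet and R.~Wattenhofer, Distributed minimum dominating set approximations in restricted families of graphs, \emph{Distrib. Comput.} 26 (2013).

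\bibitem{NO} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez, \emph{Sparsity: Graphs, Structures, and Algorithms}, Springer, 2012.

\bibitem{NOW} J.~Ne\v{s}et\v{r}il, P.~Ossona de Mendez and D.~R.~Wood, Characterisations and examples of graph classes with bounded expansion, \emph{European J. Combin.} 33 (2012).

\bibitem{Pic} T.~Picavet, Almost tight distributed approximation for domination in sparse graph classes, arXiv:2610.31203.

\bibitem{Sen} S.~Senge, Random centres and the $\eps$-dependence of constant-round planar domination, arXiv:2610.38020.

\bibitem{Waw} W.~Wawrzyniak, A local approximation algorithm for minimum dominating set problem in anonymous planar networks, \emph{Distrib. Comput.} 28 (2015).

\end{thebibliography}

\end{document}
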